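\documentclass[10pt]{article}
\usepackage[a4paper, total={5.5in, 10in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\s{\sigma}
\newcommand\rt{\rtimes}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\V{\mathcal V}
\newcommand\HH{\mathcal H}
\newcommand\m{\mathfrak m}
\newcommand\wt{\mathrm{wt}}
\numberwithin{equation}{section}

\title{\Large\textbf{Multiplicity one for representations of classical $p$-adic groups induced from Speh and Arthur type representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G_m$ be $Sp(2m,F)$ or the split group $SO(2m+1,F)$, where $F$ is a $p$-adic field. We prove that every representation of $G_m$ induced from an essentially Speh representation and an irreducible tempered representation is multiplicity free. The same holds for representations induced from a segment representation and an arbitrary representation of Arthur type. We show that multiplicity one can fail when both factors are general, and we determine the composition series when the Arthur parameter is large.
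\end{abstract}

\section{\large Introduction}

The unitary representations of a $p$-adic general linear group are built from Speh representations \cite{T1}. For symplectic and odd orthogonal groups a similar role is played by the representations of Arthur type \cite{Ar}. They include the tempered representations, and in good parity they are exactly the unitary ones \cite{AM}. This makes the family $\nu^su\rt\pi$, where $u$ is a Speh representation, $\pi$ is of Arthur type and $s\in\R$, one of the basic objects in the study of the unitary dual.

Bo\v snjak \cite{Bo} proposed to study the composition series of representations induced from a ladder and a unitary representation. She determined them when the latter is cuspidal and the exponents of the ladder are at least $\frac12$. Cases in which $u$ and $\pi$ are both square-integrable were treated by Mui\'c \cite{Mu} and Mati\'c \cite{Ma}, and degenerate principal series by Jantzen \cite{J1}. For general $u$ and $\pi$, M\oe glin's work \cite{Mo2} shows that $u\rt\pi$ is multiplicity free, Atobe \cite{At2} computed the socle of $\nu^su\rt\pi$ and proved that it is multiplicity free, and Bo\v snjak and Stadler \cite{BS} decided irreducibility. Our goal is to control the multiplicities of all irreducible subquotients, for every $s$.

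We do not use Jacquet modules. We first induce with a large product of unitary Speh representations, a device suggested by \cite{AM}. All subquotients then become of Arthur type, so that every irreducible representation acquires a Laurent expansion with non-negative coefficients. Such expansions, and the use of their regularity along divisors, are familiar from cluster algebras \cite{BFZ,HL}. Both $\nu^su$ and $\pi$ expand as partition functions of the six-vertex model: the first by the formula of Robbins and Rumsey \cite{RR}, the second by the results of M\oe glin, Xu, Atobe and Hazeltine--Liu--Lo on Arthur packets. Their product is a two-colour loop model of the kind attached to Kashaev's recurrence in \cite{KP,Me}, and coefficients larger than one come only from closed loops. We show that every irreducible subquotient contains a term without loops.

Section 2 fixes the notation and states the results on Arthur packets that we need. In Section 3 we determine the composition series of $\nu^su\rt\pi$ when the parameter of $\pi$ is large. In Section 4 we prove multiplicity one and give an example in which it fails. For general $\pi$ we do not obtain a closed list of the subquotients, and ladders other than essentially Speh representations are not treated.

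The following theorem combines Theorem \ref{main} and Proposition \ref{example}. Here $u(a,b)$ is the Speh representation with Arthur parameter $\rho\boxtimes S_a\boxtimes S_b$, for a unitary cuspidal representation $\rho$.

\begin{theorem}\label{intro}
Let $\pi$ belong to the Arthur packet $\Pi_\psi$ and let $s\in\R$. Assume one of the following.
\begin{itemize}
\item[(i)] Every summand $\rho\boxtimes S_{a'}\boxtimes S_{b'}$ of $\psi$ with $a'+b'\equiv a+b+2s \pmod 2$ satisfies $\min(a',b')=1$ or $|a-a'|+|b-b'|\ge 2|s|-2$.
\item[(ii)] $\min(a,b)=1$.
\end{itemize}
Then every irreducible subquotient of $\nu^su(a,b)\rt\pi$ has multiplicity one. Condition (i) holds whenever $\pi$ is tempered, is the Aubert dual of a tempered representation, or $|s|\le\frac32$. Without these assumptions the conclusion can fail, already for $a=b=s=2$.
\end{theorem}

\section{\large Preliminaries}

The field $F$ has characteristic zero and $\nu=|\det|_F$. We work in the commutative ring $R(GL)$ and the $R(GL)$-module $R(G)$ formed by the Grothendieck groups of representations of finite length. In $R(G)$ we have $X\rt\s=\widetilde X\rt\s$. The Aubert involution $\s\mapsto\hat\s$ preserves irreducibility and commutes with induction \cite{Au}.

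An irreducible representation $\s$ of $G_m$ is given by an $L$-parameter $\phi_\s$ and a character of its component group. If $X\in R(GL)$ is irreducible, then $X\rt\s$ has an irreducible subquotient with parameter $\phi_X+\phi_\s+\phi_X^\vee$ whose character extends that of $\s$ \cite{T2}. We call it a \emph{Langlands subquotient}.

Fix a unitary cuspidal $\rho$. Let $\delta_a$ be the unitary square-integrable representation attached to a segment of length $a$, and put
$$u(a,b)=L(\nu^{-\frac{b-1}2}\delta_a,\ldots,\nu^{\frac{b-1}2}\delta_a),\qquad T(a,b,n)=\nu^{n/2}u(a,b),$$
with $T(a,b,n)=1$ if $ab=0$. The dual of $T(a,b,n)$ under the Aubert involution is $T(b,a,n)$. By \cite{T3}, for $a,b\ge1$,
\begin{equation}\label{oct}
\begin{split}
T(a,b,n+1)\,T(a,b,n-1)={}&T(a,b+1,n)\,T(a,b-1,n)\\
&+T(a+1,b,n)\,T(a-1,b,n).
\end{split}
\end{equation}

We study $u_s\rt\pi$, where $u_s=\nu^su(a_0,b_0)$ and $\pi\in\Pi_\psi$, with $\psi$ bounded on the Weil group. If $2s\notin\Z$ it is irreducible \cite{At2}. Passing to the contragredient of $u_s$ if necessary, we assume that $n=2s$ is a non-negative integer.

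Let $\kappa\in\{0,1\}$ be the parity of $a_0+b_0+n$. \emph{The line} is $\{\nu^t\rho:t\in\frac\kappa2+\Z\}$. A point $(a,b)\in\Z^2$ is a \emph{face} if $a+b\equiv\kappa \pmod 2$, and a \emph{vertex} otherwise. We draw a face as the square whose corners are the four nearest vertices. The sides of these squares are \emph{edges}, and two faces are \emph{adjacent} if they share an edge. A vertex $w=(a,b)$ is surrounded by the faces
$$N=(a,b+1),\quad S=(a,b-1),\quad E=(a+1,b),\quad W=(a-1,b).$$
\emph{The quadrant} is $a,b\ge1$, and a \emph{column} consists of the points with a given $a$. For a face $v$ and a vertex $w$ of the quadrant put
$$x_v=T(v,0),\quad y_w=T(w,1),\quad y'_w=T(w,-1),\quad P_w=x_Nx_S,\quad Q_w=x_Ex_W,$$
where $x_v=1$ on the axes. Thus $y_wy_w'=P_w+Q_w$. If $\rho$ is selfcontragredient, $y_w$ and $y_w'$ act in the same way on $R(G)$.

We identify $\rho\boxtimes S_a\boxtimes S_b$ with the face $(a,b)$, and count faces on the axes as zero. Put $r_w=N+S-E-W$. The elements $r_w$ are linearly independent, and the elements $N+S$ are linearly independent modulo $2$, because $N$ is the highest face in each.

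Let $\s$ be irreducible. Take the part of $\phi_\s$ supported on the line and its contragredient, and replace $\widetilde\rho$ by $\rho$. The result is uniquely an integral combination $\phi(\s)$ of the $L$-parameters attached to the faces. Passing to a Langlands subquotient of $x_v\rt\s$ adds $2v$ to $\phi(\s)$. For $y_w\rt\s$ or $y'_w\rt\s$ it adds $N+S$.

We are in \emph{good parity} if $\rho$ is selfcontragredient and the faces have good parity. Otherwise $x^e\rt\pi$ is irreducible for every monomial $x^e$ in the $x_v$ \cite{Mo1}.

In good parity, Jantzen's decomposition \cite{J2} allows us to replace $\pi$ by its component supported on the line and on its partial cuspidal support $\s_c$. Arthur packets are constructed one line at a time \cite{At1}. So this component is again of Arthur type, with the data of $\pi$ on the line and the data of $\s_c$ off it. We make this replacement and suppress everything off the line.

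Atobe \cite{At1} attaches an irreducible or zero representation $\pi(\E)$ to an extended multi-segment $\E$. This is a sequence of \emph{rows} $([A_i,B_i]_\rho,l_i,\eta_i)$, in an admissible order, subject to a sign condition which all our operations preserve. We place the $i$-th row at the face $(a_i,b_i)=(A_i+B_i+1,A_i-B_i+1)$ and put
$$\mu_i=(-1)^{\sum_{j<i}(b_j-1)}\,\eta_i\,(b_i-2l_i).$$
This change of variables is not new; compare \cite{AM,BS}. We have $|\mu_i|\le b_i$ and $\mu_i\equiv b_i\pmod 2$. A row at $v$ with value $\mu$ is written $v(\mu)$. Rows in one column, or on adjacent faces, have nested segments, the higher containing the lower. In these variables the results we need read as follows.

\begin{itemize}
\item[(A1)] For a fixed parameter and order, the non-zero $\pi(\E)$ are pairwise distinct and form the Arthur packet. The Aubert involution maps $\Pi_\psi$ onto $\Pi_{\hat\psi}$, where $\hat\psi$ is obtained by exchanging $a$ and $b$ \cite{Mo2,At1}.
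\item[(A2)] Consecutive rows with nested segments may be exchanged without changing $\pi(\E)$. The smaller row keeps its value $\mu$, and the value of the larger row undergoes the reflection $t\mapsto2\mu-t$ \cite{Xu,At1,HLL}.
\item[(A3)] Suppose $\pi(\E)\ne0$. In every admissible order,
$$|\mu_i-\mu_{i+1}|\le|A_i-A_{i+1}|+|B_i-B_{i+1}|.$$
If the $B_i$ are non-decreasing, then also $|\mu_i-\kappa|\le a_i$ \cite{Xu,At1}.
\item[(A4)] Let $w$ be a vertex of the quadrant and $e=\pm1$. Replacing consecutive rows $W(t),E(t+2e)$ by $N(t-e),S(t+e)$ does not change a non-zero $\pi(\E)$. If $S$ is on an axis, the row $S(0)$ is empty and is deleted. If $W$ is on an axis, we may use a phantom row $W(\kappa)$, inserted at the beginning of $\E$. Insertion and deletion leave the pairs $(l_i,\eta_i)$ of the other rows unchanged \cite{At1,At3,HLL}.
\item[(A5)] Suppose that the $a_i$ are non-decreasing, that $|\mu_i|\le1$, and that the rows with odd $b_i$ in column $a$ have a common sign $\eta$. Then $\pi(\E)$ is the member of the $L$-packet attached to the parameter of $\E$ whose character takes the value $\eta$ on $\rho\boxtimes S_a$ \cite{HLL}.
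\item[(A6)] We have $x_v\rt\pi(\E)=\sum_\mu\pi(\E_\mu)$, where $\E_\mu$ is obtained by inserting two consecutive rows $v(\mu),v(\mu)$ \cite{At2}. Every member of the larger packet arises in this way \cite{Mo2}, so by (A1) the formula also holds if $\pi(\E)=0$.
\end{itemize}

These facts settle the case $n=0$. From now on $n\ge1$.

\section{\large Subquotients of $u_s\rt\pi$ for large $\pi$}

We begin by expanding $u_s$. Let $\Diamond$ be the set of points with $|a-a_0|+|b-b_0|\le n$. A \emph{height function} is an integer function $H$ on the faces of $\Diamond$ whose values on adjacent faces differ by one. A vertex has \emph{type} $\alpha$ if $H_N\ne H_S$, type $\beta$ if $H_E\ne H_W$, and type $\gamma$ otherwise. The first two cases exclude each other. The \emph{weight} $\wt_w(H)$ is
$$Q_w^{1/2}\ \text{ in type }\alpha,\qquad P_w^{1/2}\ \text{ in type }\beta,\qquad y_w\ \text{ in type }\gamma.$$

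For an interior face $v$, let $2D_v(H)$ be the number of its upper and lower corners of type $\beta$ plus the number of its left and right corners of type $\alpha$. This counts the changes in the cyclic sequence of the heights of the four adjacent faces, so $D_v(H)$ is an integer. It is the exponent of $x_v$ in the product of the weights.

If $D_v(H)=0$, we may \emph{flip} $H_v$ to its other possible value. At each corner $w$ this exchanges the weights $y_w$ and $R_w^{1/2}$, where $R_w$ is the one of $P_w,Q_w$ that does not involve $x_v$.

Call a face of $\Diamond$ \emph{fixed} if it lies on the boundary of $\Diamond$ or outside the quadrant. Let $\HH$ be the set of height functions which agree on the fixed faces with
$$H^0(a,b)=\max\big(|a-a_0|,\ n-b_0-|b|\big).$$
Let $\gamma(H)$ be the set of vertices of type $\gamma$ in the quadrant. For $w\in\gamma(H)$ put $y_w^\pm=y_w$ if $H_E>H_N$, and $y_w^\pm=y_w'$ otherwise.

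\begin{prop}\label{asm}
In the field of fractions of $R(GL)$,
\begin{equation}\label{speh}
u_s=\sum_{H\in\HH}\ \prod_{v\ \mathrm{not\ fixed}}x_v^{D_v(H)-1}\prod_{w\in\gamma(H)}y_w^{\pm}.
\end{equation}
\end{prop}

\begin{proof}
First consider (\ref{oct}) on all of $\Z^2$, with indeterminate initial values $T(v,0)$ and $T(w,1)$. Then (\ref{speh}) holds with the products taken over all interior faces and all vertices of type $\gamma$, and the sum over all $H$ equal to $|a-a_0|$ on the boundary of $\Diamond$. This is the formula of \cite{RR}; see also \cite{Sp}. The functions $H$ encode the $n\times n$ alternating sign matrices, and summing over the compatible smaller matrices produces the factors $y_w'$.

Outside the quadrant take the initial values $t^{f(a,b)}$, where $f=Cb^2$ for $b\le0$, $f=a^2b$ for $a\le0<b$, and $C$ is a large integer. At each such point one of the two terms on the right of (\ref{oct}) has order $2f$ in $t$, and the other has larger order. By induction the solution is $t^f(1+O(t))$ outside the quadrant. Inside the quadrant it therefore tends, as $t\to0$, to the solution which equals $1$ on the axes.

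All terms have positive leading coefficients, so the limit is the sum over the $H$ of least order. Up to a constant, the order is a sum of costs. A vertex of type $\beta$ with $b\le0$ costs at least $C$. A vertex of type $\alpha$ with $a\le0<b$ costs $b$, or $b/2$ if $a=0$. Other vertices cost nothing.

The function $H^0$ has no cost of the first kind. So a minimizer has none either, which forces $H=H^0$ for $b\le0$. In a column $a\le0$ the cost is then least exactly when $H$ descends to its final value $a_0-a$ as early as possible, that is, when $H=H^0$. Thus the minimizers form $\HH$.
\end{proof}

This already settles every case except good parity.

\begin{prop}\label{stable}
If $x^e\rt\pi$ is irreducible for every monomial $x^e$ in the faces of $\Diamond$, then $u_s\rt\pi$ is multiplicity free.
\end{prop}

\begin{proof}
Multiply (\ref{speh}) by a monomial clearing the denominators, and let $X_H$ be the term indexed by $H$. It suffices to show that $\sum_HX_H\rt\pi$ is multiplicity free.

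Multiplying $X_H$ by the factors $y_w'$ or $y_w$ complementary to its own gives $x^e\prod_{w\in\gamma(H)}(P_w+Q_w)$. Induced with $\pi$, this is a sum of irreducible representations $x^{e'}\rt\pi$ with distinct parameters $\phi(\pi)+2e'$. Hence $X_H\rt\pi$ is multiplicity free.

If $\s\le X_H\rt\pi$ is irreducible, taking Langlands subquotients gives
$$\phi(\s)+\sum_{w\in\gamma(H)}(N+S)\equiv\phi(\pi)\pmod 2 .$$
So $\s$ determines $\gamma(H)$. This set determines $H$ by descending induction on $b$, since $H_S$ is determined by $H_N,H_E,H_W$ and by whether $w$ has type $\gamma$.
\end{proof}

We now assume good parity. Choose $K\equiv\kappa\pmod 2$ so large that the triangle $a+b<K$ contains $\Diamond$, the faces of $\psi$ and the faces of the parameter of $\s_c$. Let $\F$ and $\V$ be the sets of faces and vertices of the quadrant with $a+b\le K$. Faces with $a+b<K$ are \emph{inner}, and $(K-1,1)$ is the \emph{last} face.

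A parameter $\Psi=\sum_{v\in\F}\Psi_vv$, or a member of $\Pi_\Psi$, is \emph{large} if all $\Psi_v$ are sufficiently large. The bound may be increased finitely many times in the course of an argument.

Let $\E$ have large parameter. Order its rows by increasing $a$ and then by increasing $b$, and suppose that all rows on a face $v$ have the same value $\mu_v$. Put $\mu_{(a,0)}=0$ and $\mu_{(0,b)}=\kappa$. Let $g_v$ be the composite of the reflections in the values of the rows below $v$ in its column, the highest acting first. Moving a row at $v$ to the beginning of its column changes its value to $g_v(\mu_v)$.

We call $\E$ \emph{coherent} if
$$|\mu_{v'}-g_v(\mu_v)|=1$$
for all adjacent faces $v',v$ in $\F$ or on the axes, with $v'$ to the left of $v$ and at least one of them in $\F$. In this case, for $w\in\V$, the numbers
$$\mu_N,\qquad\mu_S,\qquad g_E(\mu_E),\qquad g_N^{-1}(\mu_W)$$
behave like the heights of $N,S,E,W$. They define the type and the weight of $w$.

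\begin{lemma}\label{packet}
Let $\E$ have large parameter $\Psi$. Then $\pi(\E)\ne0$ if and only if $\E$ is coherent. Suppose this holds and $w$ has type $\alpha$. Then $\pi(\E)=\pi(\E')$, where $\E'$ has parameter $\Psi-r_w$, has type $\beta$ at $w$ and the same types elsewhere, and has the same sign $\eta$ on the last face. Moreover,
\begin{equation}\label{Lpar}
\phi(\pi(\E))=\Psi-\sum_{w\ \mathrm{of\ type}\ \alpha}r_w .
\end{equation}
\end{lemma}

\begin{proof}
Coherence is necessary by (A2) and (A3). For the converse, regard the rows as distinct punctures near the centres of their faces. An admissible order corresponds to a system of disjoint paths going up to the punctures from a base point far below. Define a local system of affine lines by letting the monodromy along the $i$-th path be the reflection in $\mu_i$. Rule (A2) says that this local system does not depend on the order: an exchange lets a path pass on the other side of a lower puncture. Coherence and types compare the fixed points of nearby punctures along short paths. They are therefore local properties of the local system.

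Let $\E$ be coherent and let $w$ have type $\alpha$. Reorder so that four rows, at $W,N,S,E$, are consecutive. Coherence, before and after exchanging the middle two, shows that these rows are
$$W(t),\quad N(t-e),\quad S(t+e),\quad E(t+2e)$$
for some $t$ and $e=\pm1$. Define $\E'$ by replacing the middle two with $W(t),E(t+2e)$. Then (A4) takes $\E'$ to $\E$.

The product of the two reflections is unchanged. So the local system changes only in a small disc around $w$, which can be chosen to avoid all other rows. The new rows have the same values as their neighbours on the same faces. Hence $\E'$ is coherent, $w$ has type $\beta$, and the other types are unchanged.

If $S$ or $W$ is on an axis, the corresponding row is the empty or phantom row of (A4), and its value is the height of that axis. Inserting or deleting it modifies the local system by the reflection in this height, along a cut leaving the quadrant. This affects neither coherence nor types. Finally, the last row of $\E$ takes no part in the exchanges, so it keeps its sign.

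Repeating this, we reach an extended multi-segment without vertices of type $\alpha$. Its values are constant in each column, so they equal $0$ or $\pm1$, and (A5) applies. It gives a non-zero representation, which equals $\pi(\E)$ by (A4). This also proves (\ref{Lpar}).
\end{proof}

We call the last extended multi-segment the \emph{normal form} of $\s=\pi(\E)$. It depends only on $\s$, by (A1). Hence so do the set $\gamma(\s)$ of vertices of type $\gamma$ and the sign $\eta(\s)$ on the last face. By (A3) and (A6), $x_v\rt\s$ is irreducible and has the same types and the same sign as $\s$.

\begin{lemma}\label{yaction}
Let $\s$ be large, let $w\in\V$, and let $\s^+$ be the Langlands subquotient of $y_w\rt\s$. Then $\s^+$ is large, $\eta(\s^+)=\eta(\s)$, and $\gamma(\s^+)$ differs from $\gamma(\s)$ exactly in $w$.

If $w\notin\gamma(\s)$, then $y_w\rt\s=\s^+$. If $w\in\gamma(\s)$, then $y_w\rt\s=\s^++\s^-$, where $\s^-$ is large and $P_w\rt\s^-=Q_w\rt\s^+$.
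\end{lemma}

\begin{proof}
By (A5), the normal form of $\s^+$ is obtained from that of $\s$ by adding rows at $N$ and $S$, keeping the signs $\eta$ of the columns. In a normal form, the type of a vertex is decided by comparing $\mu_E$ with $\mu_W$, the latter being reflected once for each row below the vertex in its column. Adding the two rows changes the parity of this number only at $w$. If $S$ is on the axis, the parity changes at all higher vertices of the column instead, but the values in all later columns change sign. In both cases only the type of $w$ changes.

Let $w\in\gamma(\s)$. The dual $\hat\s$ is large. Let $\Psi$ be the transpose of $\phi(\hat\s)$, so that $\s\in\Pi_\Psi$. Applying the first paragraph to $\hat\s$ and dualizing, we find a subquotient $\s^-\in\Pi_{\Psi+E+W}$ of $y_w\rt\s$. By (\ref{Lpar}), $r_w$ does not occur in $\Psi-\phi(\s)$. By (\ref{Lpar}) again, it occurs with a negative coefficient in $\phi(\s^-)-\phi(\s^+)$. Thus $\s^-\ne\s^+$.

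Now $y_w^2\rt\s=P_w\rt\s+Q_w\rt\s$ has length two. Hence $y_w\rt\s=\s^++\s^-$, and both $y_w\rt\s^\pm$ are irreducible. Comparing parameters gives $y_w\rt\s^+=P_w\rt\s$, so $y_w\rt\s^-=Q_w\rt\s$. Applying $y_w$ to the last identity gives $P_w\rt\s^-=Q_w\rt\s^+$.

If $w\notin\gamma(\s)$, removing rows at $N$ and $S$ shows that $\s=\s_1^+$ with $w\in\gamma(\s_1)$. So $y_w\rt\s$ is irreducible by what we have just proved.
\end{proof}

\begin{theorem}\label{large}
Let $\pi$ be large. Then $u_s\rt\pi$ is multiplicity free. Its irreducible subquotients are indexed by the pairs $(H,J)$ with $H\in\HH$ and $J\subseteq\gamma(H)\cap\gamma(\pi)$. They are of Arthur type, have the same character as $\pi$, and have the parameters
$$\phi(\pi)+2\sum_{v\ \mathrm{not\ fixed}}(D_v(H)-1)\,v+\sum_{w\in\gamma(H)}(N+S)-2\sum_{w\in J}r_w .$$
In particular, if $\gamma(\pi)=\emptyset$ and $n\le\min(a_0,b_0)$, the length is the number of $n\times n$ alternating sign matrices.
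\end{theorem}

\begin{proof}
By (A6), $\pi=\prod_{v\in\F}x_v\rt\pi_0$ with $\pi_0$ large. Insert (\ref{speh}) and apply Lemma \ref{yaction} at each $w\in\gamma(H)$. The resulting representations are distinct by Proposition \ref{stable}.
\end{proof}

\section{\large Subquotients of $u_s\rt\pi$ in general}

We remain in good parity. Let $\mathcal M\subseteq R(G)$ be spanned by the irreducible representations whose cuspidal support consists of $\s_c$ and of elements $\nu^t\rho$ of the line with $|t|\le K/2-1$. Let
$$\mathcal R=\Z[x_v^{\pm1/2},y_w:v\in\F,\ w\in\V]\,/\,(y_w^2-P_w-Q_w).$$
This ring has a basis of \emph{monomials}, square-free in the $y_w$.

Fix a sign $\eta_0$. For a large $\s=\pi(\E)\in\Pi_\Psi$ put
$$\chi(\s)=\prod_{v\in\F}x_v^{\Psi_v/2-1}\prod_{w\in\V}\wt_w(\E)$$
if $\eta(\s)=\eta_0$, and $\chi(\s)=0$ otherwise. By Lemma \ref{packet} this depends only on $\s$. By (A6) and Lemma \ref{yaction}, $\chi$ commutes with multiplication by $x_v$ and by $y_w$.

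Every irreducible element of $\mathcal M$ is a subquotient of a standard module $X\rt\tau$, where $X$ is a product of representations $T(a,1,k)$, $k\ge0$, and $\tau$ is tempered. Put $x=\prod_{v\in\F}x_v$. By (A6), (\ref{speh}) and Lemma \ref{yaction}, all subquotients of $x^jX\rt\tau$ are large when $j\gg0$. So $\chi(f)=x^{-j}\chi(x^j\rt f)$ extends $\chi$ to an additive map $\mathcal M\to\mathcal R$.

The image of an irreducible representation has non-negative coefficients, and it is non-zero for at least one choice of $\eta_0$. We have $\chi(u_s\rt f)=[u_s]\chi(f)$, where $[u_s]$ is the right side of (\ref{speh}) with $y'_w=y_w$. We write it as
\begin{equation}\label{Hsum}
[u_s]=M\sum_{H\in\HH}\ \prod_{w\in\Diamond\cap\V}\wt_w(H),
\end{equation}
with a monomial $M$ independent of $H$. For $\pi=\pi(\E)\in\Pi_\psi$, (A6) and Lemma \ref{packet} give
\begin{equation}\label{Lsum}
\chi(\pi)=\prod_{v\in\F}x_v^{\psi_v/2-1}\sum_L\ \prod_{w\in\V}\wt_w(L).
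\end{equation}
Here $L$ runs over the coherent extensions of $\E$ by $j$ pairs of rows on each face which have sign $\eta_0$ on the last face.

Call $v$ \emph{pinned} if $\psi_v>0$. All $L$ have the same values on pinned faces and the same maps $g_v$, because pairs of equal reflections cancel. For an inner face $v$ define $D_v(L)$ as before, corners on the axes contributing zero. The monodromy around $v$ is the $\psi_v$-th power of the reflection in $\mu_v$. So the exponent $\psi_v/2-1+D_v(L)$ of $x_v$ in (\ref{Lsum}) is an integer.

Let $v$ be an inner face. For each corner $w\in\V$ of $v$ write
$$P_w+Q_w=R_w(1+\xi_w),\qquad \bar y_w=y_wR_w^{-1/2}.$$
Then $\xi_w=x^{\pm r_w}$ has degree one in $x_v$. An element of $\mathcal R$ is \emph{regular at $v$} if, for all signs $\theta_w$ with $\prod_w\theta_w=-1$, the substitution $\bar y_w\mapsto\theta_w\sqrt{1+\xi_w}$ turns it into a series without negative powers of $x_v$. The regular elements form a subring.

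\begin{lemma}\label{regular}
Every element of $\chi(\mathcal M)$ is regular at every inner face.
\end{lemma}

\begin{proof}
Standard modules span $\mathcal M$, so it suffices to treat the expansions (\ref{speh}) of the $T(a,1,k)$ and (\ref{Lsum}) of tempered representations. In both, the exponent of $x_v$ is at least $-1$. It equals $-1$ only if $D_v=0$ and, in (\ref{Lsum}), $v$ is not pinned. Such terms are paired by the flip at $v$. The two terms of a pair differ only in containing complementary subsets of the $\bar y_w$. Since $\prod_w\theta_w=-1$, their poles cancel.
\end{proof}

From now on we assume either condition (i) of Theorem \ref{intro}, with $(a,b)=(a_0,b_0)$, or that $b_0=1$. Let $\pi'$ be an irreducible subquotient of $u_s\rt\pi$, and choose $\eta_0$ with $\chi(\pi')\ne0$. To see that $\pi'$ has multiplicity one, it suffices to find a monomial of $\chi(\pi')$ whose coefficient in $[u_s]\chi(\pi)$ is one.

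Multiply (\ref{Hsum}) and (\ref{Lsum}). A pair $(H,L)$ contributes at each $w\in\Diamond\cap\V$ a factor, called the \emph{state} of $w$, which depends on the two types as follows.
$$\begin{array}{c|cccccc}
\text{types}&\alpha,\alpha&\beta,\beta&\gamma,\gamma&\alpha,\beta&\alpha,\gamma&\beta,\gamma\\ \hline
\text{state}&Q_w&P_w&P_w\text{ or }Q_w&(P_wQ_w)^{1/2}&y_wQ_w^{1/2}&y_wP_w^{1/2}
\end{array}$$
At the other vertices of $\V$ the state is $\wt_w(L)$. Since the $r_w$ are independent, a monomial of the product determines all states. Its coefficient is the number of pairs $(H,L)$ which produce it.

Suppose that $(H,L)$ produces $\m$ and $(H',L')$ produces $\m'$. Put $H-H'=0$ outside $\Diamond$, and
$$\lambda_v=\tfrac12(H_v-H'_v+\mu_v-\mu'_v)\bmod 2 .$$
At $w\in\V$, the sum $\lambda_N+\lambda_S$ is the change in the parity of the number of types $\alpha$ in the pair. Likewise $\lambda_E+\lambda_W$ is the change for type $\beta$. Both parities can be read from the state. Also $\lambda$ vanishes on the axes and on the last face. Following the columns and the row $b=1$, we see that
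\begin{equation}\label{lambda}
\lambda\text{ is determined by }\m\text{ and }\m',\qquad\text{and }\lambda=0\text{ if }\m=\m'.
\end{equation}

Fix a monomial $\m_0$ of $\chi(\pi')$ and a pair $(H_0,L_0)$ producing it. Let $\HH_0$ be the set of $H\in\HH$ which are congruent to $H_0$ modulo $4$ on the pinned faces of $\Diamond$. Let $\Omega$ be the set of faces on which the members of $\HH_0$ do not all agree. The next lemma is the only place where our assumption is used.

\begin{lemma}\label{holes}
No face of $\Omega$ is pinned. Every face outside $\Omega$ is joined to the outside of $\Diamond$ by a chain of adjacent faces outside $\Omega$.
\end{lemma}

\begin{proof}
Fixed faces have such chains. Let $v$ be a pinned face of $\Diamond$ which is not fixed.

Under (i), $v$ is adjacent to a fixed face. So $H_v$ is determined by its residue modulo $4$, and $v$ has a chain.

If $b_0=1$, the function $h=(H+b-n+1)/2$ does not decrease when we pass to a higher adjacent face. It equals $0$ for $b=0$ and $1$ on the upper boundary of $\Diamond$. So it takes only the values $0$ and $1$ for $b\ge0$, and $H_v$ is again determined. If $h_v=0$, all members of $\HH_0$ have $h=0$ along any descending chain from $v$. If $h_v=1$, they have $h=1$ along any ascending chain. Such a chain reaches a fixed face.

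Thus $\HH_0$ consists of all height functions which agree with $H_0$ on the set $Z$ of fixed and pinned faces. Its largest and smallest members are $\min_{z\in Z}(H_0(z)+\mathrm{dist}(z,\cdot))$ and $\max_{z\in Z}(H_0(z)-\mathrm{dist}(z,\cdot))$. If they agree at a face, they agree along a shortest chain from it to a minimizing $z$.
\end{proof}

Let $v\in\Omega$. If $v$ has a corner on an axis, the two axis faces at that corner have equal heights, since otherwise $H_v$ would be forced. Hence $x_v$ has exponent $-1$ in $M$. Write the state at a corner $w\in\V$ of $v$ as
$$R_w\,\xi_w^{d_w}\,\bar y_w^{\,\epsilon_w},\qquad(d_w,\epsilon_w)\in\{(0,0),(0,1),(\tfrac12,0),(\tfrac12,1),(1,0)\}.$$
The exponent of $x_v$ in the monomial is then the integer $|d|-2$, where $|d|=\sum_wd_w$. Let $\bar\epsilon=1-\epsilon$, and let $e_w$ be the indicator function of $w$.

\begin{lemma}\label{moves}
Fix $v\in\Omega$ and the states at all vertices which are not corners of $v$. Let $c(d,\epsilon)$ be the coefficient of the corresponding monomial in $\chi(\pi')$.
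\begin{itemize}
\item[(a)] If $|d|\le1$ and all $d_w\le\frac12$, then $c(d,\epsilon)=c(d,\bar\epsilon)$.
\item[(b)] If $\epsilon_w=0$, then $c(0,\epsilon)=2c(e_w,\epsilon)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
$$F_\epsilon=\sum_dc(d,\epsilon)\,\xi^d\prod_w(1+\xi_w)^{\epsilon_w/2}.$$
The $r_w$ are independent, so terms with different states away from $v$ do not cancel. Lemma \ref{regular} therefore says that $\sum_\epsilon\theta^\epsilon F_\epsilon$ has no terms of degree less than $2$ in the $\xi_w$, whenever $\prod_w\theta_w=-1$. On these $\theta$ the only relations among the functions $\theta^\epsilon$ are $\theta^{\bar\epsilon}=-\theta^\epsilon$. Hence $F_\epsilon$ and $F_{\bar\epsilon}$ agree in degrees less than $2$.

The coefficient of $\xi^d$ gives (a). The coefficient of $\xi_w$ gives $c(e_w,\epsilon)=\frac12c(0,\bar\epsilon)$, because the state $(1,1)$ does not occur. This proves (b).
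\end{proof}

We call the changes of states in (a) and (b) \emph{moves}. They take monomials of $\chi(\pi')$ to monomials of $\chi(\pi')$. For a move (a) at $v$ the function $\lambda$ of (\ref{lambda}) is the indicator function of $v$, and for a move (b) it is zero. In particular it vanishes on the pinned faces, where $\mu=\mu'$. So every pair $(H,L)$ producing a monomial obtained from $\m_0$ by moves has $H\in\HH_0$.

A monomial joins the edges into \emph{strands}. At a vertex of $\Diamond\cap\V$ we use the following rule.
\begin{itemize}
\item In the states $Q_w$ and $y_wQ_w^{1/2}$, one strand turns around $N$ and one around $S$.
\item In the states $P_w$ and $y_wP_w^{1/2}$, one strand turns around $E$ and one around $W$.
\item In the state $(P_wQ_w)^{1/2}$, two strands cross.
\end{itemize}
At a corner of $v\in\Omega$ which lies on an axis, a strand turns around $v$. Thus $d_w=0$ means that a strand turns around $v$ at $w$.

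Let $\Gamma$ be the graph formed by the edges of the faces in $\Omega$. A \emph{loop} is a closed strand contained in $\Gamma$. It is \emph{small} if it is the boundary of one face. By Lemma \ref{holes}, the bounded regions of $\Gamma$ are exactly the faces of $\Omega$.

\begin{lemma}\label{one}
A monomial without loops which is obtained from $\m_0$ by moves has coefficient one in $[u_s]\chi(\pi)$.
\end{lemma}

\begin{proof}
Suppose that $(H,L)$ and $(H',L')$ both produce it. Then $\Delta=H-H'$ is supported in $\Omega$, so the edges across which $\Delta$ jumps lie in $\Gamma$.

In the states $Q_w$ and $y_wQ_w^{1/2}$ we have $\Delta_E=\Delta_W$. In the states $P_w$ and $y_wP_w^{1/2}$ we have $\Delta_N=\Delta_S$. At a crossing we have $\Delta_N+\Delta_S=\Delta_E+\Delta_W$. On the axes $\Delta=0$. In every case, if $\Delta$ jumps across an edge, it jumps across the next edge of the same strand. As there are no loops, $H=H'$.

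By (\ref{lambda}) we now have $\mu_v\equiv\mu'_v\pmod 4$ for all $v$. Coherence, applied inductively from the axes, gives $L=L'$.
\end{proof}

We can colour the edges of $\Gamma$ red and blue, so that the colour is constant along strands and the two strands at a vertex have the same colour exactly in the states $P_w$ and $Q_w$. Indeed, around a face of $\Omega$ this rule changes the colour at the corners with $d_w=\frac12$, and their number is even. Crossing strands have different colours, so a loop does not cross itself. The moves now have the following meaning.
\begin{itemize}
\item Move (a) reverses the colours of the four edges of $v$. If $d=0$, it recolours a small loop. Otherwise a red and a blue strand run along complementary arcs of the boundary of $v$, and each is pushed across $v$ onto the other arc.
\item If $d=e_w$, we call $v$ a \emph{leaf}. Move (b) detaches a small loop around $v$ from the strand which runs around it. Conversely, after recolouring if necessary, a small loop can be attached to the other strand at any of its corners in $\V$.
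\end{itemize}

\begin{lemma}\label{noloops}
Some monomial obtained from $\m_0$ by moves has no loops.
\end{lemma}

\begin{proof}
Among these monomials consider those with the least number of loops which are not small. Suppose that this number is positive. Choose such a monomial, and a loop $\ell$ of it which is not small, so that $\ell$ encloses as few faces as possible. All these faces lie in $\Omega$.

Every loop inside $\ell$ is small. If there is one, attach a highest one at its upper corner. The strand met there is not a small loop. It is not $\ell$ either, since $\ell$ would then enclose fewer faces. Repeating this, we may assume that there are no loops inside $\ell$.

Say that $\ell$ is red. A red strand cannot cross $\ell$, so all edges inside $\ell$ are blue. They form arcs which do not cross each other and which end at crossings with $\ell$. Let $C$ be the interior of $\ell$ if there are no arcs. Otherwise let $C$ be a region bounded by one blue arc and one arc of $\ell$, with no arc inside it. The blue arc is not part of a small loop, because small loops have no crossings.

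The region $C$ is a disc. It consists of $k$ faces, connected into a tree through $k-1$ vertices at which the strands turn. Each of these vertices contributes at most $2$ to the sum of $|d|$ over the faces of $C$. The only other non-zero contributions come from the two ends of the blue arc, and each of them is $\frac12$. So the sum is at most $2k-1$, and some face $v$ of $C$ has $|d|\le1$. It is not surrounded by a small loop, so $|d|=1$.

If $v$ has edges of both colours, move (a) pushes $\ell$ across $v$. If $v$ is a red leaf, move (b) removes it from the interior of $\ell$. In both cases $\ell$ encloses fewer faces, and the number of loops which are not small does not increase. This contradicts our choice.

So $v$ is a blue leaf. Detaching it leaves $\ell$ unchanged and replaces $C$ by a region of the same kind with $k-1$ faces. Repeating the count for the new region, we eventually reach the same contradiction.

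Hence there is a monomial all of whose loops are small. Attach a highest one at its upper corner. The strand met there is not a loop, so the number of loops decreases. Repeating this removes all of them.
\end{proof}

\begin{theorem}\label{main}
Under condition (i) or (ii) of Theorem \ref{intro}, with $(a,b)=(a_0,b_0)$, the representation $u_s\rt\pi$ is multiplicity free.
\end{theorem}

\begin{proof}
The cases $2s\notin\Z$ and $s=0$ were settled in Section 2. Outside good parity we apply Proposition \ref{stable}. In good parity, the Aubert involution and (A1) reduce the case $a_0=1$ to the case $b_0=1$.

Let $\pi'$ have multiplicity $k\ge1$ in $u_s\rt\pi$. Then $[u_s]\chi(\pi)-k\chi(\pi')$ has non-negative coefficients. By Lemmas \ref{one} and \ref{noloops}, some monomial of $\chi(\pi')$ has coefficient one in $[u_s]\chi(\pi)$. Hence $k=1$.
\end{proof}

The first case in which $\Omega$ can have a hole is $a_0=b_0=s=2$, with the centre of $\Diamond$ pinned. Multiplicity one does fail there.

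\begin{prop}\label{example}
Let $\rho$ be a non-trivial quadratic character and $u=u(2,2)$. There is a representation $\pi$ of $Sp(12,F)$ of Arthur type such that $\nu^2u\rt\pi$ has an irreducible subquotient of multiplicity at least two.
\end{prop}

\begin{proof}
Put
$$\psi_1=(\rho\boxtimes S_2\boxtimes S_2)\oplus1,\qquad\psi_2=(\rho\boxtimes S_4\boxtimes S_4)\oplus\psi_1.$$
The $L$-packet attached to $\psi_i$ has a single member $\s_i$. By (A5), all rows of $\s_i$ on the line have $\mu=0$, and they have $B=0$. Atobe's formula for the Aubert dual \cite{At1} reverses the order of the rows and replaces $([A,B]_\rho,l)$ by $([A,-B]_\rho,l+B)$ when $B\in\Z$. Together with (A2), it gives $\hat\s_i=\s_i$.

By (A3) and (A6), $\pi=u\rt\s_1$ is irreducible and of Arthur type. The product $\nu^2u\times u$ contains $\nu u(2,4)$, whose parameter is the sum of the parameters of the factors. It is fixed by the Aubert involution, so it also contains $\nu u(4,2)$. Hence
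$$\nu^2u\rt\pi\ \ge\ \nu u(4,2)\rt\s_1+\nu u(2,4)\rt\s_1 .$$
The representation $\s_2$ is the Langlands subquotient of the first summand. Dualizing shows that it also occurs in the second.
\end{proof}

\end{document}
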